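# A short proof of global boundedness for diffusion–aggregation equations with Riesz attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. P. Zhang proved that $u_t=\Delta u^m-\nabla\cdot(u\nabla(-\Delta)^{-s}u)$ has a global, uniformly bounded weak solution when $m>2-2s/d$ and either $s>1/2$ or $m<2$. We give a short, self-contained proof. One level-set estimate replaces the Moser iterations previously used in five parameter regimes, and no fractional calculus is needed. The estimate holds in the whole subcritical range, so it also gives bounded solutions when $s\le1/2$ and $m\ge2$.

## 1. Introduction

Throughout the paper,
$$d\ge3,\qquad 0<s<\frac d2,\qquad m>2-\frac{2s}d,\qquad 0\le u_0\in L^1\cap L^\infty(\mathbb R^d).$$
In particular $m>1$. We write $\mu=\|u_0\|_1$, which we may assume positive, and $Q_T=\mathbb R^d\times(0,T)$. Let $K(z)=c_{d,s}|z|^{2s-d}$ be the kernel of $(-\Delta)^{-s}$, and consider
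$$u_t=\Delta u^m-\nabla\cdot(uV),\qquad V=\nabla(K*u),\qquad u(0)=u_0. \tag{1}$$

Following [Z, Definition 2.1], a function $u\ge0$ is a *weak solution* if, for every finite $T$,
$$u\in C([0,T];L^1)\cap L^\infty(Q_T),\qquad \nabla u^m\in L^2(Q_T),\qquad uV\in L^1(Q_T),$$
and
$$\iint_{Q_T}u\varphi_t+\int u_0\varphi(\cdot,0)=\iint_{Q_T}(\nabla u^m-uV)\cdot\nabla\varphi
\quad\text{for all }\varphi\in C_c^\infty(\mathbb R^d\times[0,T)). \tag{2}$$
(The signs in (2) are those dictated by (1).)

**Theorem 1.** *Suppose that $s>1/2$ or $m<2$. Then (1) has a weak solution such that, for all $t\ge0$,*
$$\int u(t)=\mu,\qquad \|u(t)\|_\infty\le B:=\max\Big\{2\|u_0\|_\infty,\ C_*\,\mu^{\frac{2s}{2s+d(m-2)}}\Big\}, \tag{3}$$
*where $C_*$ depends only on $d,s,m$.*

This is Zhang's main theorem [Z, Theorem 1.1], with the dependence on the data made explicit. His separate results on uniqueness and Hölder regularity are not considered here.

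### Previous work

For kernels no more singular than the Newtonian one ($s\ge1$), global bounded solutions were obtained by Bedrossian, Rodríguez and Bertozzi [BRB]. Carrillo and Wang [CW] proved uniform a priori bounds in that range.

The only proof I know that covers the full range of Theorem 1 is Zhang's. It uses Moser iteration and treats five regimes of $(s,m)$ separately. It relies on fractional Gagliardo–Nirenberg inequalities, including an endpoint case proved for the purpose, on Calderón–Zygmund theory, and on a quoted iteration lemma. It refers to other papers for the approximate solutions, for compactness and for continuity in time.

For $s=1$ and finite second moment, Lisini and Mainini [LM] recently obtained a bound of the form (3) through the JKO scheme. Zhang left the range $s\le1/2$, $m\ge2$ open. In parts of it, solutions were constructed by Huang, Mainini, Vázquez and Volzone [HMVV] and by Bozzola and Mainini [BM]. Their existence theorems allow unbounded data with finite second moment and assert no $L^\infty$ bound.

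### What is new

The main contribution is the proof of the uniform bound in Section 3, which is the same for all $s$ and $m$. We rescale an approximate solution so that its supremum is $1$ and its mass is at most $1$. If the original supremum is large, subcriticality makes the rescaled attraction weak. An elementary pointwise inequality, (9) below, controls the attraction on each superlevel set. A level-set iteration with fixed exponents then shows that the supremum is at most $3/4$, a contradiction.

The proof of Theorem 1 consists of Sections 2–4 and the appendix. It uses only textbook results, and it includes the steps that [Z] refers elsewhere. Section 5 proves the following by-product.

**Theorem 2.** *Suppose that $s\le1/2$ and $m\ge2$.*

*(a) If $(m-2)(1-2s)<s$, in particular if $m=2$ or $s=1/2$, the conclusion of Theorem 1 holds.*

*(b) In all cases there is a function $u\ge0$, weak-$*$ continuous from $[0,\infty)$ to $L^\infty$, which satisfies (3) and solves (1) in the symmetrized form used in [HMVV]. That is, for all $t\geq0$ and $\varphi\in C_c^\infty(\mathbb R^d)$,*
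$$\int (u(t)-u_0)\varphi=\int_0^t\!\Big[\int u^m\Delta\varphi+\frac12\iint\nabla K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)u(x)u(y)\,dx\,dy\Big]d\tau .$$

**Credit for the ideas.** The level-set method is due to De Giorgi and Stampacchia [S]. It was applied to Keller–Segel systems in [PV] and to repulsive Riesz interactions in [CSV]. From [Z] I take the mass-preserving scaling, the double-difference form of the interaction term, and the use of the test function $u^{2-m}$ when $m<2$.

**Notation.** We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R^d)$, and $\rho_h$ for a standard mollifier supported in $\{|z|\le h\}$. Put $\delta_zf(x)=f(x-z)-f(x)$, so that $\|\delta_zf\|_p\le|z|\,\|\nabla f\|_p$. We also use
$$|a-b|^\gamma\le\max(a,b)^{\gamma-1}|a-b|\le|a^\gamma-b^\gamma|\qquad(a,b\ge0,\ \gamma\ge1). \tag{4}$$

## 2. Regularization

For $\varepsilon>0$ let $K_\varepsilon(z)=c_{d,s}(|z|^2+\varepsilon^2)^{s-d/2}$. This kernel is smooth and even, and uniformly in $\varepsilon$,
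$$|\nabla K_\varepsilon(z)|\le C|z|^{2s-d-1},\qquad|\Delta K_\varepsilon(z)|\le C|z|^{2s-d-2}. \tag{5}$$
Consider, for $0\le t\le T_\varepsilon:=1/\varepsilon$, the uniformly parabolic problem
$$u_t=\Delta(u^m+\varepsilon u)-\nabla\cdot(uV_\varepsilon),\qquad V_\varepsilon=\nabla K_\varepsilon*u,\qquad u(0)=u_0. \tag{6}$$
A routine fixed-point argument, given in the appendix, yields a bounded solution $u_\varepsilon\ge0$ with $\|u_\varepsilon(t)\|_1\le\mu$. It lies in
$$\mathcal W=\{u\in L^2(0,T_\varepsilon;H^1):u_t\in L^2(0,T_\varepsilon;H^{-1})\}\subset C([0,T_\varepsilon];L^2).$$

Let $\Phi\in C^1$ satisfy $\Phi(0)=\Phi'(0)=0$, with $\Phi''$ bounded and piecewise continuous on the range of $u=u_\varepsilon$. Put $\Psi(y)=\int_0^y\sigma\Phi''(\sigma)\,d\sigma$. The standard chain rule in $\mathcal W$, namely $\frac d{dt}\int\Phi(u)=\langle u_t,\Phi'(u)\rangle$, gives
$$\frac d{dt}\int\Phi(u)+\int(\varepsilon+mu^{m-1})\Phi''(u)|\nabla u|^2
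=\int\nabla\Psi(u)\cdot V_\varepsilon=-\int\Psi(u)\,\Delta K_\varepsilon*u. \tag{7}$$

## 3. The uniform bound

In this section, the constants $c,C>0$ depend only on $d,s,m$.

For $v\in L^1\cap L^\infty$ and $R>0$, write
$$\Delta K_\varepsilon*v=\int_{|z|<R}\Delta K_\varepsilon(z)\,\delta_zv\,dz+v\int_{|z|<R}\Delta K_\varepsilon(z)\,dz+\int_{|z|\ge R}\Delta K_\varepsilon(z)\,v(\cdot-z)\,dz .$$
By the divergence theorem and (5), the last two terms are bounded by $C_R(\|v\|_\infty+\|v\|_1)$. Multiply by $f\in L^1$ and integrate. Since $\Delta K_\varepsilon$ is even and $\int f\,(\delta_zv+\delta_{-z}v)=-\int\delta_zf\,\delta_zv$, we obtain
$$\Big|\int f\,\Delta K_\varepsilon*v\Big|\le C\int_{|z|<R}\frac{\|\delta_zf\,\delta_zv\|_1}{|z|^{d+2-2s}}\,dz+C_R\big(\|v\|_\infty+\|v\|_1\big)\|f\|_1. \tag{8}$$

Fix $n=1+1/s$ and $r=2-1/n$. Then $1<r<2$ and $r>2-2s$.

**Lemma 3.** *Let $v\in H^1$ satisfy $0\le v\le1$ and $\|v\|_1\le1$. For $k>0$ put $w=(v-k)_+$. Then, for every $\varepsilon>0$,*
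$$\Big|\int w^{2n-1}\,\Delta K_\varepsilon*v\Big|\le C\big(\|\nabla w^n\|_2^2+|\{v>k\}|\big).$$

*Proof.* We claim that, pointwise,
$$|\delta_z(w^{2n-1})\,\delta_zv|\le|\delta_z(w^n)|^r. \tag{9}$$
Let $a\ge b$ be the values of $w$ at the two points involved. Both lie in $[0,1]$.

- If $b>0$, then $|\delta_zv|=a-b$. By the arithmetic–geometric mean inequality,
$$(a^{2n-1}-b^{2n-1})(a-b)\le(a^n-b^n)^2\le(a^n-b^n)^r.$$
- If $b=0$, we use only $|\delta_zv|\le1$. The left side of (9) is then at most $a^{2n-1}=(a^n)^r$.

This proves (9), and hence $\|\delta_z(w^{2n-1})\,\delta_zv\|_1\le|z|^r\|\nabla w^n\|_r^r$.

Apply (8) with $f=w^{2n-1}$ and $R=1$. The integral in $z$ converges because $r>2-2s$. To conclude, note that $f\le\mathbf 1_{\{v>k\}}$ and $|\nabla w^n|^r\le|\nabla w^n|^2+\mathbf 1_{\{v>k\}}$. ∎

**Proposition 4.** *There is $C_*=C_*(d,s,m)$ such that $u_\varepsilon\le B$ for every $\varepsilon>0$. This holds for all $s\in(0,d/2)$ and $m>2-2s/d$.*

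*Proof.* **Rescaling.** Let $M=\|u_\varepsilon\|_{L^\infty(Q_{T_\varepsilon})}<\infty$. We may assume $M>2\|u_0\|_\infty$. Put
$$\ell=(\mu/M)^{1/d},\qquad v(x,t)=M^{-1}u_\varepsilon(\ell x,\ \ell^2M^{1-m}t).$$
Then $\operatorname{ess\,sup}v=1$, $\|v(t)\|_1\le1$ and $v(0)\le1/2$. Since $K_\varepsilon(\ell z)=\ell^{2s-d}K_{\varepsilon/\ell}(z)$,
$$v_t=\Delta(v^m+\varepsilon M^{1-m}v)-\lambda\nabla\cdot(v\,\nabla K_{\varepsilon/\ell}*v),\qquad
\lambda=M^{2-m}\ell^{2s}=\frac{\mu^{2s/d}}{M^{\,m-2+2s/d}} .$$
We show that there is $\lambda_0=\lambda_0(d,s,m)>0$ such that $\lambda\le\lambda_0$ forces $v\le3/4$. That is impossible, so $\lambda>\lambda_0$. Because $m-2+2s/d>0$, this is the desired bound on $M$.

**A level-set inequality.** For $k\in[\frac12,\frac34]$ put
$$w=(v-k)_+,\qquad\alpha(k)=\sup_t|\{v(t)>k\}|.$$
We have $0<\alpha(k)\le2$. Choose $\Phi''(y)=(2n-1)(y-k)_+^{2n-2}/y$, so that $\Psi(v)=w^{2n-1}$, and let $E(t)=\int\Phi(v(t))$. Since $\frac12\le v\le1$ wherever $w>0$,
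$$\frac1{2n}\int w^{2n}\le E\le\frac1n\int w^{2n},\qquad E(0)=0 .$$
The rescaled identity (7) and Lemma 3 give
$$E'+2c\|\nabla w^n\|_2^2\le C\lambda\big(\|\nabla w^n\|_2^2+\alpha(k)\big).$$
If $\lambda_0$ is small, the gradient term on the right is absorbed on the left. By the Hölder and Sobolev inequalities, $E\le C\alpha(k)^{2/d}\|\nabla w^n\|_2^2$. Therefore
$$E'+c\,\alpha(k)^{-2/d}E\le C\lambda\,\alpha(k).$$
It follows that $E(t)\le C\lambda\,\alpha(k)^{1+2/d}$ for all $t$. By Chebyshev's inequality,
$$(k'-k)^{2n}\alpha(k')\le C\lambda\,\alpha(k)^{1+2/d}\qquad\big(\tfrac12\le k<k'\le\tfrac34\big). \tag{10}$$

**Iteration.** Let $k_j=\frac34-2^{-j-2}$. We claim that $\alpha(k_j)\le2^{1-ndj}$. This holds for $j=0$. If it holds for $j$, then (10) gives
$$\alpha(k_{j+1})\le C\lambda\,2^{2n(j+3)}\,2^{2/d-2nj}\,\alpha(k_j)\le2^{-nd}\alpha(k_j),$$
provided $C\lambda_0\,2^{6n+2/d}\le2^{-nd}$. This proves the claim. Thus $\alpha(3/4)=0$, that is, $v\le3/4$. ∎

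## 4. Proof of Theorem 1

We need a simple compactness lemma of Aubin–Lions type.

**Lemma 5.** *Let $u_j\ge0$ be functions on $Q_T$ with $\|u_j(t)\|_1+\|u_j(t)\|_\infty\le C$ for all $t\in[0,T]$. Assume that*

1. *for each $\varphi\in C_c^\infty(\mathbb R^d)$, the functions $t\mapsto\int u_j(t)\varphi$ are equicontinuous;*
2. *for some $\gamma\ge1$, the gradients $\nabla u_j^\gamma$ are bounded in $L^2(Q_T)$.*

*Then a subsequence converges a.e. in $Q_T$, and weak-$*$ in $L^\infty(\mathbb R^d)$ for every $t$, to a weak-$*$ continuous function $u$.*

*Proof.* Apply the Arzelà–Ascoli theorem to a countable set of test functions dense in $L^1$. This gives the weak-$*$ convergence and continuity. In particular, for fixed $h$, $\rho_h*u_j\to\rho_h*u$ pointwise and boundedly.

By (4), $\iint_{Q_T}|\delta_zu_j|^{2\gamma}\le C|z|^2$. So $\rho_h*u_j-u_j\to0$ in $L^{2\gamma}(Q_T)$ as $h\to0$, uniformly in $j$. Hence $u_j\to u$ in $L^1_{\rm loc}$, and a further subsequence converges a.e. ∎

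Fix $T<\infty$ and let $\varepsilon<\min(1,1/T)$. From now on, constants may also depend on $u_0$ and $T$, but not on $\varepsilon$.

**Step 1: $V_\varepsilon$ is bounded in $L^\infty(Q_T)$ or in $L^2(Q_T)$.** This is the only step that uses the hypothesis "$s>1/2$ or $m<2$".

If $s>1/2$, then $|z|^{2s-d-1}\in L^1+L^\infty$, so $|V_\varepsilon|\le C(B+\mu)$.

Suppose that $s\le1/2$. The kernel $\nabla K_\varepsilon$ is odd, and by (5) it is bounded in $L^2(\{|z|\geq R\})$. Therefore
$$\|V_\varepsilon\|_2\le C\int_{|z|<R}\frac{\|\delta_zu_\varepsilon\|_2}{|z|^{d+1-2s}}\,dz+C_R\,\mu\le CR^{2s}\|\nabla u_\varepsilon\|_2+C_R\,\mu. \tag{11}$$
Take $\Phi''(y)=1/(\varepsilon+my^{m-1})$ in (7). Since $m<2$, we have $0\le\Phi(y)\le Cy^{3-m}$ and $0\le\Psi'\le B^{2-m}$ on $[0,B]$. Thus
$$\frac d{dt}\int\Phi(u_\varepsilon)+\|\nabla u_\varepsilon\|_2^2\le B^{2-m}\|\nabla u_\varepsilon\|_2\|V_\varepsilon\|_2\le\frac12\|\nabla u_\varepsilon\|_2^2+C,$$
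where we used (11) with a small fixed $R$. Integrating in time bounds $\nabla u_\varepsilon$ in $L^2(Q_T)$, and (11) then bounds $V_\varepsilon$ in $L^2(Q_T)$.

**Step 2: compactness.** By Step 1, $u_\varepsilon V_\varepsilon$ is bounded in $L^2(Q_T)$. Taking $\Phi'(y)=y^m$ in (7) gives
$$\frac1{m+1}\frac d{dt}\int u_\varepsilon^{m+1}+\frac12\|\nabla u_\varepsilon^m\|_2^2\le\frac12\|u_\varepsilon V_\varepsilon\|_2^2 .$$
So $\nabla u_\varepsilon^m$ is bounded in $L^2(Q_T)$. For $\varphi\in C_c^\infty(\mathbb R^d)$, equation (6) gives
$$\int(u_\varepsilon(t)-u_0)\varphi=\iint_{Q_t}\Big[(u_\varepsilon^m+\varepsilon u_\varepsilon)\Delta\varphi+u_\varepsilon V_\varepsilon\cdot\nabla\varphi\Big], \tag{12}$$
and the right side is equicontinuous in $t$. Lemma 5 and a diagonal argument in $T$ yield a sequence $\varepsilon\to0$ and a limit $u$, defined for all $t\ge0$. It satisfies $0\le u(t)\le B$, $\|u(t)\|_1\le\mu$ and $\nabla u^m\in L^2(Q_T)$.

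**Step 3: the equation and the mass.** We have $K_\varepsilon\to K$ in $L^1_{\rm loc}$, and the region $|z|>R$ contributes at most $CR^{2s-d}\mu$ to $K_\varepsilon*u_\varepsilon$ and to $K*u$. Hence $K_\varepsilon*u_\varepsilon\to K*u$ pointwise and boundedly. Consequently $V_\varepsilon\to V=\nabla(K*u)$ weak-$*$ in the space given by Step 1. In particular $uV\in L^1\cap L^2(Q_T)$.

Since $u_\varepsilon\to u$ a.e. and boundedly, we can pass to the limit in the weak form of (6), which gives (2). Similarly, (12) becomes
$$\int(u(t)-u_0)\varphi=\iint_{Q_t}\big[u^m\Delta\varphi+uV\cdot\nabla\varphi\big]\qquad\text{for every }t. \tag{13}$$
Take $\varphi(x)=\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$, and let $R\to\infty$. Since $u^m$ and $uV$ are integrable on $Q_t$, we get $\int u(t)=\mu$.

**Step 4: continuity in $L^1$.** Let $J=\nabla u^m-uV\in L^2(Q_T)$ and $U=\rho_h*u$. By (13), $U_t=\nabla\cdot(\rho_h*J)$.

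Put $b=(\rho_h*u^m)^{1/m}$, so that $U\le b$ by Jensen's inequality. Write $\nabla U(x)=\int\nabla\rho_h(z)\,(u(x-z)-b(x))\,dz$ and apply (4):
$$|\nabla U^m(x)|\le m\int|\nabla\rho_h(z)|\,\big|u^m(x-z)-(\rho_h*u^m)(x)\big|\,dz .$$
For $|z|\le h$, the last factor has $L^2_x$ norm at most $2h\|\nabla u^m\|_2$. Hence $\|\nabla U^m\|_2\le C\|\nabla u^m\|_2$, uniformly in $h$. Test the equation for $U$ with $U^m$ and let $h\to0$. For all $0\le t_1<t_2\le T$ we obtain
$$\Big|\int u(t_2)^{m+1}-\int u(t_1)^{m+1}\Big|\le C\int_{t_1}^{t_2}\|\nabla u^m\|_2\,\|J\|_2\,dt .$$
Thus $t\mapsto u(t)\in L^{m+1}$ is weakly continuous and has continuous norm. By uniform convexity it is strongly continuous. Since $u\ge0$ and its mass is constant, Scheffé's lemma gives $u\in C([0,T];L^1)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $s\le1/2$ and $m\ge2$. Proposition 4 still applies, so we need only a substitute for Step 1. Fix
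$$\theta>\max\Big\{m-1,\frac{m-2}s\Big\},\qquad q=\theta+2-m>1,\qquad\gamma=\frac{\theta+1}2>1 .$$

**Claim.** *The gradients $\nabla u_\varepsilon^\gamma$ are bounded in $L^2(Q_T)$.*

For $a>b\ge0$, the mean value theorem and (4) give
$$(a^q-b^q)(a-b)\le\min\big\{q\,a^{2-m}(a^\gamma-b^\gamma)^2,\ a^{q+1}\big\}.$$
Apply this to the values of $u_\varepsilon$ at $x$ and $x-z$. Use the first bound where $a\ge|z|^{2/\theta}$ and the second elsewhere. This gives
$$\|\delta_z(u_\varepsilon^q)\,\delta_zu_\varepsilon\|_1\le|z|^{2q/\theta}\big(q\|\nabla u_\varepsilon^\gamma\|_2^2+2\mu\big).$$
The exponent $\kappa=2q/\theta-2+2s$ is positive, because $s\theta>m-2$.

Integrate (7) in time with $\Phi''(y)=qy^{q-2}$, so that $\Psi(y)=y^q$. (If $q<2$, use $\min(\Phi'',j)$ and let $j\to\infty$.) By (8),
$$c\iint_{Q_T}|\nabla u_\varepsilon^\gamma|^2\le CR^\kappa\iint_{Q_T}|\nabla u_\varepsilon^\gamma|^2+C_R .$$
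The integrals are finite because $u_\varepsilon$ is bounded and lies in $\mathcal W$. Choosing $R$ small proves the claim.

**Part (a).** If $(m-2)(1-2s)<s$, then also $(m-1)(1-2s)<1$, so we can choose $\theta$ with $1/\theta>1-2s$. By Hölder's inequality, (4) and the claim,
$$\iint_{Q_T}|\delta_zu_\varepsilon|^2\le\Big(\iint_{Q_T}|\delta_zu_\varepsilon|\Big)^{1-1/\theta}\Big(\iint_{Q_T}|\delta_zu_\varepsilon|^{2\gamma}\Big)^{1/\theta}\le C|z|^{2/\theta}.$$
The first inequality in (11), with $R=1$, now bounds $V_\varepsilon$ in $L^2(Q_T)$. Steps 2–4 apply unchanged.

**Part (b).** Since $\nabla K_\varepsilon$ is odd,
$$\int u_\varepsilon V_\varepsilon\cdot\nabla\varphi=\frac12\iint H_\varepsilon(x,y)\,u_\varepsilon(x)u_\varepsilon(y)\,dx\,dy,$$
where $H_\varepsilon(x,y)=\nabla K_\varepsilon(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))$. By (5), $|H_\varepsilon|\le C\|D^2\varphi\|_\infty|x-y|^{2s-d}$. So the double integral is bounded by $C\|D^2\varphi\|_\infty\,\mu(B+\mu)$. Hence the right side of (12) is equicontinuous in $t$, and Lemma 5 gives a limit $u$ as in Step 2.

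The region $|x-y|>R$ contributes $O(R^{2s-d})$ to the double integral, uniformly in $\varepsilon$. On the region $|x-y|\le R$, the functions $H_\varepsilon$ are supported in a fixed compact set, and dominated convergence applies. So (12) converges to the identity stated in (b). Taking $\varphi=\chi(\cdot/R)$ and letting $R\to\infty$ gives conservation of mass, as in Step 3. ∎

## Appendix: solving the regularized problem

We use the following case of J.-L. Lions's theorem on linear parabolic equations [B, Theorem 10.9], with the usual energy estimate. Let $A\ge\varepsilon$ be a bounded measurable function and $V$ a bounded measurable vector field on $Q_{T_\varepsilon}$. Then
$$u_t=\nabla\cdot(A\nabla u-uV),\qquad u(0)=u_0\in L^2,$$
has a unique solution in $\mathcal W$. Its norm is bounded in terms of $\varepsilon$, $\|u_0\|_2$ and the bounds on $A$ and $V$.

Put $\Lambda=\mu\|\Delta K_\varepsilon\|_\infty$. Given $f\in\mathcal W$ with
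$$0\le f\le e^{\Lambda T_\varepsilon}\|u_0\|_\infty,\qquad\|f(t)\|_1\le\mu, \tag{14}$$
let $u=\mathcal Tf$ be the solution for $A=\varepsilon+mf^{m-1}$ and $V=\nabla K_\varepsilon*f$. Then $\|u\|_{\mathcal W}\le L$, with $L$ independent of $f$.

We check that $u$ satisfies (14). Let $\Phi$ be convex and admissible in the chain rule. Then $\Psi(y)=y\Phi'(y)-\Phi(y)\ge0$. Since $|\nabla\cdot V|\le\Lambda$, the chain rule for $u$ and for $\tilde u=e^{-\Lambda t}u$ gives
$$\frac d{dt}\int\Phi(u)\le\Lambda\int\Psi(u),\qquad
\frac d{dt}\int\Phi(\tilde u)\le\Lambda\int\big(\Psi(\tilde u)-\tilde u\Phi'(\tilde u)\big)\le0 .$$
The second inequality, with $\Phi(y)=\operatorname{dist}(y,[0,\|u_0\|_\infty])^2$, gives the pointwise bounds in (14).

Next take $\Phi''=\sigma^{-1}\mathbf 1_{(0,\sigma)}$ and let $\sigma\downarrow0$. For $y\ge0$ we have $\Phi(y)\uparrow y$ and $\Psi(y)\le\min(y,\sigma)$. The second inequality shows that $u\in L^1(Q_{T_\varepsilon})$. The first, with dominated convergence, then gives $\|u(t)\|_1\le\mu$.

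So $\mathcal T$ maps the set $S=\{f\in\mathcal W:\ \|f\|_{\mathcal W}\le L\text{ and (14) holds}\}$ into itself. This set is nonempty and convex, and it is compact and metrizable in the weak topology of $\mathcal W$.

Suppose that $f_j\rightharpoonup f$ in $S$. By Lemma 5 with $\gamma=1$, along a subsequence the coefficients $A_j,V_j$ converge a.e. and boundedly to those of $f$. For $V_j$ we use the mass bound and the decay of $\nabla K_\varepsilon$ at infinity. Every weak limit point of $\mathcal Tf_j$ therefore solves the linear problem for $f$, and equals $\mathcal Tf$ by uniqueness. Thus $\mathcal T$ is weakly continuous. The Schauder–Tychonoff theorem gives a fixed point, which is the required solution of (6). ∎
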